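\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Torus orbits in $G/P$ and their quadrics}
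\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a flag variety of a classical group, embedded by any complete linear system,
all torus orbit closures and all their flat limits are scheme-theoretic
intersections of quadrics. For each exceptional group, this fails even
set-theoretically. As an application, we give an explicit variety dominating
the Chow quotient of a classical $G/P$, together with quadratic equations for
a flat family of orbit closures over it.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A projective variety with an action of a torus $T$ is swept out by the closures
of its general orbits and by their limits. A parameter space $Y$ for these is
the base of the description by divisorial fans in \cite{AHS}. For $\Gr(2,n)$,
this space is $\overline M_{0,n}$ by \cite{Kapranov}, and Altmann and Hein
computed the corresponding fansy divisor in \cite{AH}. For a general flag
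variety $G/P$, they determined the tail fan and pointed to $Y$ as the main
obstacle. We approach $Y$ through the equations of the orbits.

For Grassmannians, these equations are the subject of White's conjecture
\cite{White}, which predicts that the ideal of every orbit closure is generated
by quadrics. Laso\'n and Micha{\l}ek proved in \cite{LM} that it holds up to
saturation. Two stronger forms were recently disproved, one in \cite{Larson}
and one in \cite{BCLLM,DFMR}; see \cite{Ercan} for many positive cases. All of
this concerns type $A$. In the other types, orbit closures need not even be
normal, cf.\ \cite{CK}.

Our main result is Theorem \ref{th-main}: Quadrics cut out all $T$-orbit
closures in all flag varieties of $G$ if and only if $G$ is classical. In this
case they do so as schemes, and the same is true for every flat limit of orbit
closures. As an application, Theorem \ref{th-Y} provides a space $Y$ for every
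classical $G/P$. It is obtained from the weight components of the square of a
vector, and it carries a flat family with explicit quadratic equations. For
$\Gr(2,n)$, the construction reduces to the usual cross-ratios.

In Section \ref{limits}, we translate the problem into combinatorics. For the
classical groups, it will lead to a property of the perfect matching polytope
of a graph. The argument also applies to non-representable objects, so that
White's conjecture holds up to saturation for all valuated even delta-matroids.
We do not remove the saturation. In particular, White's conjecture itself is
not settled here.

\section{Orbit closures and their limits}\label{limits}

Let $\kk$ be algebraically closed of characteristic $0$, and put
$\CO:=\kk[[\tau]]\subseteq F:=\kk((\tau))$. Let a torus $T$ act on a vector
space $V=\bigoplus_a V_a$ of finite dimension, and let $\PP(V)$ be the space of
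lines in $V$. A non-zero $v\in V\otimes F$ has an orbit closure in $\PP(V)_F$.
We denote by $Z_v\subseteq\PP(V)$ its flat limit for $\tau\to0$. If $v\in V$,
then $Z_v$ is just the orbit closure $\overline{T[v]}$.

The squares of the vectors $tv$, $t\in T$, span the same space as the weight
components $(v^2)_u$ of $v^2\in\Sym^2V\otimes F$. Hence, a quadric vanishes on
the orbit if and only if it annihilates all $(v^2)_u$. Whenever $(v^2)_u\ne0$,
let $[w_u]\in\PP((\Sym^2V)_u)$ be the limit of $[(v^2)_u]$. We call
\[
Q_v:=\{q\in\Sym^2V^*\mid \langle q,w_u\rangle=0\text{ for all such }u\}
\]
the space of \emph{limit quadrics}. Its elements vanish on $Z_v$.

To describe $Z_v$, write $v=\sum_{a\in\CA}\tau^{\nu(a)}v_a$, where the
$v_a\in V_a\otimes\CO$ are non-zero modulo $\tau$. This defines a finite set
$\CA$ of weights and a function $\nu=\nu_v:\CA\to\Z$.

\begin{definition}\label{def-move}
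Let $\CA$ be a finite subset of a lattice, and let $\nu:\CA\to\R$.
\begin{enumerate}
\item The \emph{cost} $\nu(m)$ of a finite multiset $m$ of elements of $\CA$ is
the sum of their values. Two multisets are \emph{compatible} if they have the
same size and the same sum.
\item A \emph{move} replaces two members of a multiset by a compatible pair
without increasing the cost.
\item We call $\nu$ \emph{confluent} if, for all $a\in\CA$ and all compatible
$m,m'$, there is an $N$ with the following property: After $N$ copies of $a$
have been added to both $m$ and $m'$, moves lead from each of them to one and
the same multiset.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-confl}
If $\nu_v$ is confluent, then $Z_v$ is the zero scheme of $Q_v$.
\end{lemma}

\begin{proof}
Extend the $v_a$ to a basis of $V\otimes\CO$. Let $y_a$ be the coordinate
belonging to $v_a$, and write $y^m:=\prod_{a\in m}y_a$. The other coordinates
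vanish on $Z_v$, and their products with all linear forms belong to $Q_v$. So
we may ignore them. The ideal of the orbit over $F$ is then spanned by the
binomials $y^m-\tau^{\nu(m)-\nu(m')}y^{m'}$ with $m,m'$ compatible, cf.\
\cite[Chapter 4]{Sturmfels}. Thus, the limit ideal $I$ contains
\begin{equation}\label{eq-gen}
y^m\ \text{ if }\nu(m)>\nu(m'),\qquad\qquad
y^m-y^{m'}\ \text{ if }\nu(m)=\nu(m').
\end{equation}
Modulo these elements, each compatibility class spans at most a line. By
flatness, they therefore span $I$.

Let $J\subseteq I$ be the ideal generated by $I_2=Q_v$. A move that preserves
the cost does not change a monomial modulo $J$. If a move lowers the cost, then
the monomial it starts from lies in $J$. Now fix $a\in\CA$ and an element $g$
of \eqref{eq-gen}, and take the two sequences of moves provided by Definition
\ref{def-move}. If $\nu(m)>\nu(m')$, then the first sequence lowers the cost at
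some step. If $\nu(m)=\nu(m')$, then either both sequences lower the cost, or
neither does. In every case, $y_a^Ng\in J$. Hence, $I$ and $J$ agree on all
charts $y_a\neq0$.
\end{proof}

\section{The quadrics of $G/P$}\label{flags}

Let $G$ be a simply connected semisimple group with maximal torus $T$. It is
called \emph{classical} if all its simple factors are of type $A$, $B$, $C$, or
$D$. For a dominant weight $\lambda$, let $V=V(\lambda)$ be the irreducible
representation with highest weight vector $v^+$, and put
$X:=G[v^+]\subseteq\PP(V)$. In this way, we obtain all flag varieties $G/P$
with all their embeddings by complete linear systems.

\begin{theorem}\label{th-main}
The following statements are equivalent.
\begin{enumerate}
\item The group $G$ is classical.
\item For every $\lambda$ and every $[v]\in X(F)$, the limit $Z_v$ is the zero
scheme of $Q_v$ in $\PP(V)$.
\item For every $\lambda$, each $T$-orbit closure in $X$ is, as a set, an
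intersection of quadrics in $\PP(V)$.
\end{enumerate}
\end{theorem}

Before proving this, we explain what it says about quotients. Let $\Lambda$ be
the set of weights of $V$, and let $X^\circ\subseteq X$ be the dense open subset
where no weight component vanishes. There is a $T$-invariant morphism
\[
\varphi:X^\circ\longrightarrow\prod_{u\in\Lambda+\Lambda}\PP\big((\Sym^2V)_u\big),
\qquad [v]\mapsto\big([(v^2)_u]\big)_u .
\]
Let $Y$ be the closure of its image. The \emph{Hilbert quotient} of $X$ is the
closure of the set of general orbit closures in the Hilbert scheme. It maps
birationally onto the Chow quotient, cf.\ \cite[\S0.5]{Kapranov}.

\begin{theorem}\label{th-Y}
Let $G$ be classical. Then the subscheme
\[
\CZ:=\big\{\big(([w_u])_u,[z]\big)\ \big|\ (z^2)_u\wedge w_u=0
\text{ for all }u\big\}\subseteq Y\times\PP(V)
\]
is flat over $Y$, and its fiber over $\varphi(x)$ is $\overline{Tx}$. It defines
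a birational morphism from $Y$ onto the Hilbert quotient of $X$.
\end{theorem}

\begin{proof}
Every closed point of $Y$ is the limit of $\varphi([v])$ for some
$[v]\in X^\circ(F)$. The equations of the fiber of $\CZ$ over this point span
$Q_v$. By Theorem \ref{th-main}, the fiber is $Z_v$. Its Hilbert polynomial
counts, for $d\gg0$, the sums of $d$ elements of $\Lambda$, so it is the same
for all closed points. Since $Y$ is an integral variety, $\CZ$ is flat over
$Y$. The induced morphism to the Hilbert scheme has the Hilbert quotient as its
image. It is injective on $\varphi(X^\circ)$, because $\overline{T[v]}$
determines the span of the $(v^2)_u$. Hence, it is birational onto its image.
\end{proof}

In particular, the normalization of $Y$ dominates the Chow quotient, so it can
serve as the base of the fansy divisor of $G/P$ in \cite[\S3]{AH}.

\begin{example}
For the Pl\"ucker embedding of $\Gr(2,n)$, the only factors that are not points
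belong to the weights $u=\eps_i+\eps_j+\eps_k+\eps_l$ with four distinct
indices. They record the cross-ratios
$[p_{ij}p_{kl}:p_{ik}p_{jl}:p_{il}p_{jk}]$, and $Y=\overline M_{0,n}$ by
\cite{GHP}. For a spinor variety, the cross-ratios are replaced by ratios of
products of two Pfaffians.
\end{example}

\begin{remark}
For orbit closures in type $A$, statement (2) is essentially the theorem of
\cite{LM}. There, it suffices to use the quadrics that come from symmetric
exchanges. In type $D$, these do not suffice, and neither do exchanges of any
bounded size; see Section \ref{app}.
\end{remark}

\begin{problem}
By Theorem \ref{th-main}, the quadrics generate the ideal of an orbit closure
in a classical $G/P$ in all large degrees. Is there an absolute constant that
bounds the degrees of its minimal generators?
\end{problem}

The implication (2)$\Rightarrow$(3) of Theorem \ref{th-main} is the case of a
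constant $v$. We prove (3)$\Rightarrow$(1) in the next section. The implication
(1)$\Rightarrow$(2) needs some preparation on matchings, and it will be
completed in Section \ref{classical}.

\section{The exceptional groups}\label{exc}

Let $\Gamma$ be a set of positive roots with
$\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in\Gamma$. We assume that
the lattice of linear relations among them is generated by a single
$c\in\Z^\Gamma\setminus\{0\}$. Choosing a root vector $f_\alpha$ of weight
$-\alpha$ for each $\alpha\in\Gamma$, we put
\[
v:=\exp\Big(\sum_{\alpha\in\Gamma}f_\alpha\Big)v^+ .
\]
Then $[v]\in X$, and the orbit of this point has dimension at most
$\#\Gamma-1$. We call $n\in\N^\Gamma$ \emph{admissible} if
$\lambda-\sum n_\alpha\alpha$ is a weight of $V$.

\begin{lemma}\label{lem-crit}
Let $\Gamma_0\subseteq\Gamma$, and put $\ell(n):=\sum_{\alpha\in\Gamma_0}n_\alpha$.
Assume that $\ell(c)\ge3$, and that $\ell(n)\le1$ for all admissible $n$. Then
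the zero set of $Q_v$ has dimension at least $\#\Gamma$.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_4$ be admissible. If $n_1+n_2-n_3-n_4$ is a multiple of $c$,
then applying $\ell$ shows that it is zero. Since $0$ is admissible, each
$a\in\CA$ therefore comes from a unique $n(a)\in\N^\Gamma$. Moreover,
$a_1+a_2=a_3+a_4$ implies $n(a_1)+n(a_2)=n(a_3)+n(a_4)$. Hence, $Q_v$ vanishes
on all the points $[\sum_a t^{n(a)}v_a]$ with $t\in(\kk^*)^\Gamma$. By the
uniqueness, $v_{\lambda-\alpha}=f_\alpha v^+\ne0$ for $\alpha\in\Gamma$. Thus,
different $t$ give different points.
\end{proof}

\begin{proposition}\label{prop-exc}
If $G$ is not classical, then statement \textup{(3)} of Theorem \ref{th-main}
fails.
\end{proposition}

\begin{proof}
We may assume that $G$ is simple, and we apply Lemma \ref{lem-crit}.

\emph{Type $G_2$.} Let $\alpha$ be the short and $\beta$ the long simple root,
and take $\lambda=2\alpha+\beta$. Let $\Gamma$ consist of the three roots in the
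relation
\[
3\cdot\alpha+(3\alpha+2\beta)=2\cdot(3\alpha+\beta),
\]
and put $\Gamma_0=\{\alpha\}$. The differences between $\lambda$ and the weights
of $V$ are $0$, $\alpha$, $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$,
$3\alpha+2\beta$, and $4\alpha+2\beta$. Apart from $0$ and the unit vectors, the
only admissible $n$ is the one belonging to $\alpha+(3\alpha+2\beta)$.

\emph{Type $F_4$.} In the usual coordinates, take $\lambda=\eps_1$. The weights
of $V$ are $0$ and the short roots. Let $\Gamma$ consist of the five roots in
\[
(\eps_1+\eps_2)+(\eps_1+\eps_3)+(\eps_1+\eps_4)
=4\cdot\tfrac12(1,1,1,1)+2\cdot\tfrac12(1,-1,-1,-1),
\]
and let $\Gamma_0$ be the three on the left. If $\ell(n)\ge2$, then the first
coordinate of $\lambda-\sum n_\alpha\alpha$ is at most $-1$. The only such
weight is $-\eps_1$. It cannot occur, since $2\eps_1$ is not a sum of two
elements of $\Gamma_0$.

\emph{Type $E_6$.} Let $V$ be minuscule, of dimension $27$. The roots orthogonal
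to $\lambda$ form a system $\{\pm\eps_i\pm\eps_j\}$ of type $D_5$. The other
positive roots are $\alpha_S=\alpha_\emptyset+\sum_{i\in S}\eps_i$, where $S$
runs through the even subsets of $\{1,\dots,5\}$. Let $\Gamma$ consist of the
seven roots in
\[
\alpha_{12}+\alpha_{13}+\alpha_{23}+\alpha_{45}
=\alpha_{1234}+\alpha_{1235}+2\,\alpha_\emptyset .
\]
They span a space of dimension $6$. Put
$\Gamma_0=\{\alpha_{12},\alpha_{13},\alpha_{23}\}$. Because of the grading
$27=1+16+10$, an admissible $n$ has at most two summands. All weights of $V$
have the same length, which forces two summands to be orthogonal. But no two
elements of $\Gamma_0$ are orthogonal.

\emph{Types $E_7$ and $E_8$.} Take a Levi subgroup of type $E_6$ and a dominant
weight $\lambda$ restricting to the previous one. Under this subgroup, $v^+$
generates the module of dimension $27$. Since the center of the Levi subgroup
acts on it by scalars, the same $v$ works.
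\end{proof}

\section{Pyramids in the matching polytope}\label{pyr}

In this section, graphs have no loops, but they may have parallel edges. We
identify a perfect matching of a graph $H$ with its incidence vector, and we
denote by $P(H)$ the convex hull of these vectors. For a set $U$ of vertices,
let $\delta(U)$ be the set of edges with exactly one end in $U$. By Edmonds'
theorem \cite{Edmonds}, $P(H)$ consists of those $x\ge0$ that satisfy
\[
\sum_{e\in\delta(U)}x_e\ \ge\ 1\qquad\text{for all $U$ of odd size},
\]
with equality if $\#U=1$. If $m,m'$ are perfect matchings, then their symmetric
difference $m\sd m'$ is a disjoint union of even cycles.

\begin{proposition}\label{prop-pyr}
Let $H$ have at least four vertices. Let $\CC$ be a set of perfect matchings,
and let $n$ be a perfect matching which has no edge in common with any of them.
Assume that $\CC\cup\{n\}$ is the set of vertices of a face $\Phi$ of $P(H)$.
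Then the edges of any $m\in\CC$ can be colored with two colors, both of which
are used, such that the following holds: For all $m'\in\CC$, every cycle of
length at least $4$ in $m\sd m'$ contains edges of $m$ of both colors.
\end{proposition}

The case $\Phi=P(H)$ rests on an analysis of the chords of a Hamiltonian cycle
which is due to Bogdanov and to Chandran and Gajjala, cf.\ \cite{CG}. We reduce
to this case by contracting tight cuts as in \cite{Lovasz}.

\begin{proof}
We use induction on the number $2l$ of vertices. Deleting edges, we may assume
that every edge occurs in a vertex of $\Phi$.

\emph{Case 1: $\Phi=P(H)$.} Then $n$ is the only perfect matching that contains
an edge of $n$. In particular, $m\cup n$ is a single cycle. We list its vertices
as $p_1,q_1,p_2,q_2,\dots,p_l,q_l$, where $m=\{p_iq_i\}$ and
$n=\{q_ip_{i+1}\}$ with $i\in\Z/l\Z$. On an arc leading from some $p_i$ to some
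$q_j$, the interior vertices are matched among themselves by $n$. On an arc from
some $q_j$ to some $p_i$, they are matched by $m$. This has two consequences.

(a) \emph{Every edge $p_iq_j$ with $i\ne j$ belongs to $n$.} Indeed, together
with the matchings of the two arcs, it forms a perfect matching containing
$q_ip_{i+1}\in n$.

(b) \emph{If edges $p_ip_j$ and $q_hq_k$ cross, i.e.\ if their ends alternate on
the cycle, then $\{i,j\}=\{h,k\}$.} Indeed, together with the matchings of the
four arcs, they form a perfect matching different from $n$. It contains no edge
of $n$, so the two arcs leading from a $p$ to a $q$ have no interior vertices.

Let $C$ be a cycle of length at least $4$ in $m\sd m'$ with $m'\in\CC$. It
contains neither an edge of $n$ nor a second edge parallel to one of $m$. By
(a), for every edge $p_iq_i$ of $C$, the two adjacent edges of $C$ have the form
$p_ip_{\sigma(i)}$ and $q_iq_{\rho(i)}$. Here, $\sigma$ and $\rho$ are
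involutions without fixed points.

Suppose that $C$ is longer than $4$, so that $\sigma(i)\ne\rho(i)$ for all
these $i$. Denote by $(i,j)$ the open arc from $i$ to $j$ in $\Z/l\Z$. By (b),
the edges $p_ip_{\sigma(i)}$ and $q_iq_{\rho(i)}$ do not cross, which means that
\[
\rho(i)\in(i,\sigma(i)).
\]
Choose $i$ such that this arc is as short as possible, and put $k:=\rho(i)$ and
$h:=\sigma(k)$. From $i=\rho(k)\in(k,h)$, we obtain $h\in(i,k)$. Hence,
$(h,\sigma(h))=(h,k)$ is shorter than $(i,\sigma(i))$, a contradiction.

Thus, $C$ is a square $p_iq_iq_jp_j$. Two different pairs $\{i,j\}$ arising in
this way are disjoint: Given $\{i,j\}$ and $\{i,k\}$ with $j\in(i,k)$, the edges
$p_ip_j$ and $q_iq_k$ would cross, contradicting (b). So we may color $m$ with
both colors such that each of these pairs is separated.

\emph{Case 2: $\Phi\neq P(H)$.} No coordinate vanishes on all of $\Phi$. By
Edmonds' theorem, there is an odd set $U$ with $3\le\#U\le2l-3$ such that every
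vertex of $\Phi$ has exactly one edge in $\delta(U)$. Let $H_1$ and $H_2$ arise
from $H$ by shrinking $U$ and its complement, respectively, to a single vertex.
Both graphs have at least $4$ and fewer than $2l$ vertices. Restriction maps
$\Phi$ onto polytopes $\Phi_i\subseteq P(H_i)$.

We claim that these are faces. Let $x\in\Phi$, and write its restrictions in any
way as convex combinations $\sum_i s_im_{1i}$ and $\sum_j t_jm_{2j}$ of perfect
matchings, with positive coefficients. Then
\[
x=\sum_{e\in\delta(U)}\ \sum_{i,j:\ e\in m_{1i}\cap m_{2j}}
\frac{s_it_j}{x_e}\,(m_{1i}\cup m_{2j}).
\]
Since $\Phi$ is a face, it contains all matchings in this convex combination.
Every $i$ and every $j$ occurs, so $m_{1i}\in\Phi_1$ and $m_{2j}\in\Phi_2$. This
proves the claim.

The restriction of $n$ is disjoint from the restrictions of the members of
$\CC$. Hence, induction provides colorings of the two restrictions of $m$. These
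have exactly one edge in common. After exchanging the colors on one side if
necessary, we obtain a coloring of $m$. Now let $C$ be a cycle of length at
least $4$ in $m\sd m'$. If it avoids $\delta(U)$, then it survives in $H_1$ or
$H_2$. Otherwise, it has two edges in $\delta(U)$ and gives even cycles $C_i$ in
$H_i$ with $\#C_1+\#C_2=\#C+2$. One of them has length at least $4$. In both
cases, $C$ contains both colors.
\end{proof}

\section{Valuated delta-matroids}\label{delta}

Let $E$ be a finite set. We regard its subsets as elements of
$\{0,1\}^E\subseteq\Z^E$. The following notion goes back to \cite{DW1}.

\begin{definition}\label{def-delta}
A function $\mu:2^E\to\R\cup\{\infty\}$, not identically $\infty$, is a
\emph{valuated even delta-matroid} if, for all $S,S'$ with finite values and all
$i\in S\sd S'$, there is a $j\in S\sd S'$ with $j\ne i$ and
\begin{equation}\label{eq-exch}
\mu(S)+\mu(S')\ \ge\ \mu(S\sd\{i,j\})+\mu(S'\sd\{i,j\}).
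\end{equation}
The sets with finite values are called \emph{feasible}, and we consider $\mu$ as
a function on them.
\end{definition}

All feasible sets have the same parity. For any $S_0\subseteq E$, the
\emph{twist} $S\mapsto\mu(S\sd S_0)$ is again a valuated even delta-matroid.
Twisting is an affine automorphism of $\Z^E$, so it respects compatibility and
moves.

\begin{theorem}\label{th-delta}
Every valuated even delta-matroid is confluent.
\end{theorem}

After twisting and subtracting a constant, we may assume that the element $a$
of Definition \ref{def-move} is $\emptyset$, and that $\mu(\emptyset)=0$. We
write $m\leadsto m'$ if moves lead from $m$ to $m'$ once suitable numbers of
copies of $\emptyset$ have been added to each. This relation is transitive, and
it is preserved by adding the same sets to both sides. The feasible sets of size
two are the \emph{edges} of a graph on $E$. As in \cite{LM}, the first step is
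to break all sets into edges. The second part of the next lemma is an analog of
the unique-max lemma of \cite{Murota1}.

\begin{lemma}\label{lem-match}
\textup{1)} Every feasible $S$ has a perfect matching $m$ with
$\{S\}\leadsto m$. In particular, $\mu(m)\le\mu(S)$.

\textup{2)} If $m$ is the unique cheapest perfect matching of a set
$S\subseteq E$, then $\mu(S)=\mu(m)$ and $m\leadsto\{S\}\leadsto m$.
\end{lemma}

\begin{proof}
1) Apply \eqref{eq-exch} to $S$ and $\emptyset$, and use induction.

2) Let $\{i,k\}\in m$ and $S':=S\setminus\{i,k\}$. The rest of $m$ is the unique
cheapest perfect matching of $S'$. By induction,
$\mu(\{i,k\})+\mu(S')=\mu(m)$. Apply \eqref{eq-exch} to these two sets and to
$i$. If $j\ne k$, then $\mu(\{j,k\})+\mu(S\setminus\{j,k\})\le\mu(m)$. By 1),
this gives a second perfect matching of $S$ of cost at most $\mu(m)$, which is
impossible. Hence, $j=k$ and $\mu(S)\le\mu(m)$, and 1) shows equality. Thus,
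passing between the pairs $(\{i,k\},S')$ and $(\emptyset,S)$ is a move in both
directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-delta}]
By the first part of the lemma, it suffices to show the following: If $g,g^*$
are compatible multisets of $l$ edges, and if $g^*$ is cheapest among all
multisets of edges compatible with them, then $g\leadsto g^*$. We use induction
on $l$. There is nothing to prove for $l\le1$.

Let $b\in\N^E$ be the sum of $g$. We form a simple graph $H$ with $b_i$ copies
of each $i\in E$ as its vertices. If $\{i,j\}$ is feasible, then every copy of
$i$ is joined to every copy of $j$ by an edge of cost $\mu(\{i,j\})$. The
multisets of edges with sum $b$ are exactly the images of the perfect matchings
of $H$, and we use the symbol $\leadsto$ for the latter, too. Let $m^*$ be a
lift of $g^*$.

Draw an arrow $m\to m'$ whenever there is an $e\in m$ such that $m'$ is a
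cheapest perfect matching containing $e$. Then $m\leadsto m'$, by the induction
hypothesis applied to the remaining $l-1$ edges. Starting from a lift of $g$,
the arrows lead into a strongly connected component $\CC$ which no arrow leaves.
Arrows between cheapest matchings can be reversed, so the component $\CC^*$ of
$m^*$ is of the same kind. If $\CC=\CC^*$, then we are done. So assume that they
differ, and fix an $m\in\CC$.

The cost has constant values $W\ge W^*$ on $\CC$ and $\CC^*$. Since no arrow
leaves $\CC$, we know the following:
\begin{itemize}
\item[$(*)$] If a perfect matching shares an edge with a member of $\CC$, then
it belongs to $\CC$, or its cost exceeds $W$.
\end{itemize}
The same holds for $\CC^*$ and $W^*$. In particular, members of $\CC$ and of
$\CC^*$ have no common edges.

We claim that both $\CC\cup\{m^*\}$ and $\CC^*\cup\{m\}$ are vertex sets of
faces of $P(H)$. For the first set, pass to the face where only edges of its
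members are allowed. Choose $e^*\in m^*$, and consider the linear function
\[
\text{cost}+(W-W^*)\,x_{e^*}.
\]
It equals $W$ on $\CC\cup\{m^*\}$. Every other vertex of this face shares an
edge with a member of $\CC$, so it has a larger value by $(*)$. For the second
set, we again allow only the edges of its members. We choose $e\in m$ and use
\[
\text{cost}-(W-W^*)\,x_e,
\]
which equals $W^*$ on $\CC^*\cup\{m\}$. Every other vertex shares an edge with a
member of $\CC^*$. Hence, it does not belong to $\CC$, and it costs more than
$W^*$. If it contains $e$, then it even costs more than $W$. This proves the
claim.

Now Proposition \ref{prop-pyr}, with $n=m^*$, splits $m$ into two non-empty
color classes $m_1$ and $m_2$. Each is the unique cheapest perfect matching of
its set of vertices. Otherwise, replacing it would yield another $m'\in\CC$ by
$(*)$. Then all edges of $m$ in $m\sd m'$ would have the same color, although
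$H$ has no cycles of length $2$.

It follows that $m_1$ does not cover two copies of the same element of $E$,
since one could exchange their partners at no cost. The same applies to $m_2$.
So Lemma \ref{lem-match} gives feasible sets $S_1,S_2$ of total cost $W$ with
$m\leadsto\{S_1,S_2\}$. Using the second face, we similarly obtain
$S_1^*,S_2^*$ of total cost $W^*$ with $\{S^*_1,S^*_2\}\leadsto m^*$. Both pairs
have the sum $b$, and $W\ge W^*$. Hence, a single move leads from the first pair
to the second.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem-confl} uses only the function $\nu$. Thus, for every
valuated even delta-matroid, representable or not, the ideal spanned by
\eqref{eq-gen} agrees in large degrees with the ideal of its quadrics. If $\mu$
is constant on the feasible sets, this is the toric ideal of an even
delta-matroid.
\end{remark}

\section{The classical groups}\label{classical}

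This section finishes the proof of Theorem \ref{th-main}. The functions $\nu_v$
will turn out to be images of valuated delta-matroids under certain linear maps.
To handle such images, we use the following notion from \cite{Murota2}.

A \emph{step} from $x$ to $y$ in $\Z^n$ is a vector $s=\pm\eps_i$ with
$\|x+s-y\|_1<\|x-y\|_1$. A function $f:\Z^n\to\R\cup\{\infty\}$ is
\emph{M-convex} if, for all $x,y$ with finite values and every step $s$ from $x$
to $y$, there is a step $t$ from $x+s$ to $y$ with
\[
f(x)+f(y)\ \ge\ f(x+s+t)+f(y-s-t).
\]
All our functions have finite values at finitely many points only. On
$\{0,1\}^E$, this is Definition \ref{def-delta}. Sums of M-convex functions in
separate variables are clearly M-convex. Moreover, the aggregation theorem of
\cite{KMT} states that, if $f$ is M-convex and $E_1,\dots,E_r$ is a partition of
its coordinates, then
\[
(a_1,\dots,a_r)\ \longmapsto\
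\min\Big\{f(x)\ \Big|\ \sum_{i\in E_k}x_i=a_k\text{ for all }k\Big\}
\]
is M-convex, too.

\begin{proposition}\label{prop-push}
Let $\mu$ be a valuated even delta-matroid on $E$. Let $\chi:\Z^E\to\Z^n$ be a
linear map sending each unit vector to one of $0,\pm\eps_1,\dots,\pm\eps_n$.
Then $\nu(a):=\min\{\mu(S)\mid\chi(S)=a\}$ is a confluent function on the image
$\CA$ of the feasible sets.
\end{proposition}

\begin{proof}
Twisting by the set of elements with a negative sign, and translating $\CA$, we
may assume that there are no negative signs. Let $E_k$ be the set of elements
sent to $\eps_k$, and let $N$ elements be sent to $0$. We add a new coordinate
which carries the zero function on $\{0,2,\dots,2N+4\}$. Then we aggregate each
$E_k$, and we aggregate the new coordinate with the $N$ remaining ones. This
yields an M-convex function $f$ on $\Z^n\times\Z$. Let $p$ be the parity of the
feasible sets. For $0\le t\le3$, we have
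\[
f(a,N+t)=
\begin{cases}
\nu(a)&\text{if $a\in\CA$ and $\sum_ka_k+N+t\equiv p \pmod 2$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
Take a set $E_0$ with three elements. For
$S\subseteq E_0\sqcup E_1\sqcup\dots\sqcup E_n$, put
\[
\tilde\mu(S):=f\big(\#(S\cap E_1),\dots,\#(S\cap E_n),\,N+\#(S\cap E_0)\big).
\]
This is a valuated even delta-matroid. To see this, let $i\in E_k$ belong to
$S\setminus S'$. If there is a $j\in E_k$ in $S'\setminus S$, then
\eqref{eq-exch} holds with equality. Otherwise, removing $i$ is a step from the
vector of $S$ to that of $S'$. The second step provided by $f$ is then realized
by some $j\neq i$ in $S\sd S'$.

Now let $m,m'$ be compatible multisets of size $d$ in $\CA$. Give each of their
members the value $t\in\{0,1\}$ that has the right parity. The two totals of
these values differ by an even number which is at most $d$. Raising some values
by $2$, we make the totals equal. Next, we lift the members of $m$ to feasible
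sets for $\tilde\mu$ by dealing out the elements of each $E_k$ in a fixed cyclic
order. We do the same for $m'$, from the same starting points. The two lifts are
compatible. Lift the given $a\in\CA$ arbitrarily, and apply Theorem
\ref{th-delta} to $\tilde\mu$. The resulting moves project to moves for $\nu$,
since the projection is linear and preserves costs.
\end{proof}

Now let $G$ be classical and $[v]\in X(F)$. Since $G\to G/P$ is locally trivial
in the Zariski topology, we may assume that $v=gv^+$ with $g\in G(F)$. Write
$\lambda$ as a sum of fundamental weights. This embeds $V$ into a tensor product
$W_1\otimes\dots\otimes W_r$ such that $v^+=w_1^+\otimes\dots\otimes w_r^+$.
Here, each $W_k$ is one of the following modules for a simple factor of $G$.
\begin{itemize}
\item An exterior power of the defining representation, with $w_k^+$
decomposable.
\item A half-spin representation of $\Spin_{2n}$, with $w_k^+$ a pure spinor.
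\item The spin representation of $\Spin_{2n+1}$. It is the restriction of a
half-spin representation of $\Spin_{2n+2}$, and $w_k^+$ is again pure.
\end{itemize}
In each case, $W_k$ has a standard basis $e_S$ indexed by certain subsets of a
finite set $D_k$. In the usual coordinates, the weight of $e_S$ is a constant
plus $\sum_{i\in S}\chi(i)$, where each $\chi(i)$ is $0$ or some $\pm\eps_j$. The
value $0$ occurs only in type $B$. In type $A$, we use the diagonal torus of the
general linear group, which has the same orbits in $\PP(V)$.

The vector $gw_k^+=\sum_Sp_Se_S$ is decomposable or pure. Hence, for
$i\in S\sd S'$, its coordinates satisfy the Pl\"ucker or Wick relation
\[
p_S\,p_{S'}=\sum_{j\in S\sd S',\ j\ne i}\pm\,p_{S\sd\{i,j\}}\,p_{S'\sd\{i,j\}},
\]
cf.\ \cite{DW2}. Therefore, $\mu_k(S):=\ord_\tau p_S$ is a valuated even
delta-matroid on $D_k$. So is the sum $\mu$ of the $\mu_k$ on
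$D_1\sqcup\dots\sqcup D_r$, which gives the orders of the coordinates of
$v=\bigotimes_kgw_k^+$. The order of a weight component of $v$ is the smallest
order of its coordinates. Thus, up to a translation, $\nu_v$ is the function of
Proposition \ref{prop-push}. Lemma \ref{lem-confl} now shows that $Z_v$ is the
zero scheme of $Q_v$. \hfill$\Box$

\section{Appendix: Exchanges of bounded size}\label{app}

For an orbit closure in a spinor variety, let $J_c$ be the ideal generated by
the binomials
\[
y_Sy_{S'}-y_{S\sd D}\,y_{S'\sd D}\qquad\text{with }D\subseteq S\sd S',\ \#D\le c,
\]
where all four sets are feasible. The case $c=2$ is that of symmetric exchanges.
For matroids, $J_2$ defines the orbit closure as a scheme by \cite{LM}. We show
that no value of $c$ does this for all spinor varieties. So the size of the last
move in the proof of Theorem \ref{th-delta} cannot be bounded.

Let $s>c\ge2$. Take $s$ copies of the graph on $\{1,2,3,4\}$ with the edges
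$12,13,23,24,34$, and call them diamonds. Arrange them in a circle, and join the
vertex $4$ of each diamond to the vertex $1$ of the next one. Number the
vertices diamond by diamond. Let $A$ be the skew-symmetric matrix whose entries
above the diagonal are $1$ on the edges and $0$ elsewhere. Its principal
Pfaffians are the coordinates of a pure spinor, and a set is feasible if its
Pfaffian is non-zero. The Pfaffian of a diamond is $1-1+0=0$.

A perfect matching of the whole graph contains either all the joining edges or
none of them. There is just one matching $n$ of the first kind, and it contains
all the edges $23$. Those of the second kind use $\{12,34\}$ or $\{13,24\}$ in
each diamond, so they are disjoint from $n$.

We claim that a partition of the vertices into feasible sets separates either
all of the $s$ pairs $\{2,3\}$ or none of them. We may assume that there are at
least two non-empty parts. Choose a perfect matching in each part. If their
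union is $n$, then no pair is separated. Otherwise, the union is of the second
kind, and it remains so when the matching in one part is changed. If a part $S$
contained a pair $\{2,3\}$, then it would contain the whole diamond, and no
perfect matching of $S$ would use a joining edge. Hence, the Pfaffian of $S$
would have the Pfaffian of the diamond as a factor, and $S$ would not be
feasible.

An exchange of at most $c<s$ vertices cannot lead from one of these two kinds of
partitions to the other. Consequently, if $m$ is a matching of the second kind,
then $y^m-y^n$ vanishes on the orbit, but $y_\emptyset^N(y^m-y^n)\notin J_c$ for
all $N$.

\end{document}
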